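\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\bits}{\{0,1\}}
\newcommand{\Dp}{\mathsf{D}}
\newcommand{\Sz}{\mathsf{L}}
\newcommand{\XOR}{\mathrm{XOR}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\coll}{\operatorname{coll}}
\newcommand{\Inf}{\operatorname{Inf}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Composition Theorems of a Function and Most Functions\\ via Approximate Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The KRW conjecture predicts that formula depth adds up under composition. Gavinsky, Meir, Weinstein and Wigderson proposed the case in which the outer function is parity as a next step towards it. This case has remained open even for a random inner function, where it was known only for the restricted notion of strong composition.

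We prove lower bounds for the standard composition. For almost every $g:\bits^n\to\bits$ and every non-constant $f$ on $m\le\sqrt{\log n}$ bits,
$\Dp(f\diamond g)\ge \Dp(g)+2\log\adeg(f)-O(1)$,
where $\Dp$ is depth and $\adeg$ is approximate degree. So in this range the conjecture holds for parity and almost every function, up to an additive constant. If the $m$ inner functions are drawn independently, the bound holds even for $m$ doubly exponential in $n$, with additive loss $O(\log\log (mn))$. For a single random inner function and all $m\le 2^n$, we show that its composition with parity needs formulas of size $\Omega(m^{7/6}2^n/\log^2(mn))$, where the expected exponent of $m$ is $2$ and the previously known one was $1$. The main new tool is a sampling lemma which makes $m$ copies of one random function behave like $m$ independent functions.
\end{abstract}

\tableofcontents

\section{Introduction}
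To separate $\mathbf{P}$ from $\mathbf{NC^1}$ we need an explicit function of super-logarithmic depth, yet the best known lower bound is $(3-o(1))\log n$ \cite{Has98,Tal14}. Karchmer, Raz and Wigderson \cite{KRW95} proposed to build harder functions by composition. For $f:\bits^m\to\bits$ and $g:\bits^n\to\bits$, the function $f\diamond g$ takes a Boolean matrix with rows $X_1,\dots,X_m\in\bits^n$ to $f(g(X_1),\dots,g(X_m))$. We write $\Dp$ and $\Sz$ for the minimum depth and the minimum size of a De Morgan formula. Substituting one formula into another gives $\Dp(f\diamond g)\le\Dp(f)+\Dp(g)$ and $\Sz(f\diamond g)\le\Sz(f)\Sz(g)$.

\begin{conj}[\cite{KRW95}]
For non-constant $f$ and $g$, $\Dp(f\diamond g)\approx\Dp(f)+\Dp(g)$.
\end{conj}

The conjecture is known when the inner function is parity \cite{Has98,Tal14,DM18} and, with a loss depending on $m$, when the inner function has a tight unweighted adversary bound \cite{FMT23}. These inner functions have formulas of about quadratic size or less. Other results change the problem. They replace one or both functions by the universal relation \cite{EIRS01,GMWW17,CKMS26}, or they restrict the composition to be monotone \cite{dRMNPR20} or strong \cite{Mei23,CKM25}. A recent preprint \cite{Cex26} gives functions $F$ with $\Dp(F\diamond F)=(3/2+o(1))\Dp(F)$, so additivity cannot be taken for granted for any given pair.

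Gavinsky, Meir, Weinstein and Wigderson \cite{GMWW17} suggested putting parity on the outside. Since $\Sz(\XOR_m)=\Theta(m^2)$ \cite{Khr71} and $\Dp(\XOR_m)=2\log m+O(1)$, this case reads as follows.

\begin{conj}\label{conj:xor}
For non-constant $g$, $\Dp(\XOR_m\diamond g)\approx 2\log m+\Dp(g)$ and $\Sz(\XOR_m\diamond g)\approx m^2\,\Sz(g)$.
\end{conj}

Chukhin, Kulikov and Mihajlin \cite{CKM25} record this as open and prove its analogue for strong composition with a random $g$. In this paper we treat random inner functions under the standard composition.

\subsection{Our results}
All implied constants are absolute, and ``almost every'' means a $1-o(1)$ fraction as $n\to\infty$. The approximate degree $\adeg(f)$ is the least degree of a real polynomial that is within $1/3$ of $f$ at every point. In particular $\adeg(\XOR_m)=m$.

Our first result settles Conjecture \ref{conj:xor} for almost every inner function with sufficiently many variables.

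\begin{thm}\label{thm:single}
For almost every $g:\bits^n\to\bits$, every $m\le\sqrt{\log n}$ and every non-constant $f:\bits^m\to\bits$ with $d=\adeg(f)$,
\[
\Dp(f\diamond g)\ge\Dp(g)+2\log d-O(1),\qquad
\Sz(f\diamond g)=\Omega\!\left(\frac{d^2}{\log 2d}\cdot\Sz(g)\right).
\]
In particular, $\Dp(\XOR_m\diamond g)=\Dp(\XOR_m)+\Dp(g)-O(1)$.
\end{thm}

The restriction on $m$ essentially disappears when each row has its own function. Let $f\diamond(g_1,\dots,g_m)$ denote the function $f(g_1(X_1),\dots,g_m(X_m))$.

\begin{thm}\label{thm:indep}
Let $\log m\le 2^{n/2}$, and let $f:\bits^m\to\bits$ be non-constant with $d=\adeg(f)$. For almost every tuple $g_1,\dots,g_m:\bits^n\to\bits$, the function $F=f\diamond(g_1,\dots,g_m)$ satisfies
\[
\Dp(F)\ge 2\log d+n-\log\log(mn)-O(1),\qquad
\Sz(F)=\Omega\!\left(\frac{d^2\,2^n}{\log (2d)\log(mn)}\right).
\]
\end{thm}

For parity the depth bound is tight up to $O(\log\log(mn))$, and up to $O(1)$ when $m\le n^{O(1)}$. The theorem also yields a composition theorem for one explicit inner function, namely Andreev's function (Corollary \ref{cor:andreev}).

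For a single random function and large $m$ we do not reach the exponent $2$, but we obtain a polynomial improvement over what was known.

\begin{thm}\label{thm:long}
For almost every $g:\bits^n\to\bits$ and every $m\le 2^n$,
\[
\Sz(\XOR_m\diamond g)=\Omega\!\left(\frac{m^{7/6}\,2^n}{\log^2(mn)}\right).
\]
\end{thm}

\paragraph{Comparison with related works.}
To our knowledge, two lower bounds on $\Sz(\XOR_m\diamond g)$ were available for random $g$. Counting the leaves in each row gives $m\,\Sz(g)$, which accounts for only half of the depth of parity. Khrapchenko's method and the quantum adversary method give a bound of order $m^2n^2$, which misses the exponential hardness of $g$.

The theorem of \cite{CKM25} gives $m^{3-o(1)}$ for $m=2^n$, but for strong composition, which does not imply a formula lower bound. With these parameters we obtain formula lower bounds of $m^{3-o(1)}$ for independent inner functions and $m^{13/6-o(1)}$ for a single one. The earlier methods give $m^{2+o(1)}$ in both cases. Finally, up to a constant factor, $\adeg(f)^2$ is at least Khrapchenko's bound for $f$ \cite{ABKRT21}. So the size bounds in Theorems \ref{thm:single} and \ref{thm:indep} are nearly tight whenever Khrapchenko's bound is tight for the outer function.

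\paragraph{Our approach.}
Consider parity and ignore logarithmic factors. The argument has two stages.
\begin{itemize}
\item In the first stage, we cut a formula of size $\ll m^22^n$ into $\ll m^2$ pieces and approximate the part above the pieces by a polynomial of degree $\ll m$. Some monomial of this polynomial is a formula $H$ of size $\ll m2^n$ whose correlation with the composition is about $2^{-m}$ or more. This way of trading accuracy for size is due to Tal \cite{Tal17}; see also Bogdanov \cite{Bog18}.
\item In the second stage, we show that no such $H$ exists. Independent inner functions contain $m2^n$ random bits, so a single $H$ would have to serve a dense set of tuples. We rule this out by hypercontractivity, in the spirit of the bounds on random access codes in \cite{BRW08}. General outer functions are handled by dual polynomials, as in Sherstov's pattern matrix method \cite{She11}.
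\end{itemize}
For a single inner function the second stage breaks down, because $H$ is large enough to store the truth table of $g$ many times. Our remedy is to sample $O(m)$ inputs for each row and look at $H$ only on the product of the samples. Suppose that $H$ has a short description whenever one row is free and all the others are confined to their samples. We show that the sampled values of $g$ then have high joint min-entropy given the sampled table of $H$, which brings us back to the independent case.

We verify this hypothesis in two ways. When $m$ is small, nearly all the information in a formula lies in the column indices of its leaves, and each index belongs to just one row. When $m$ is large, we first fix most rows at random, after which the remaining rows interact only weakly.

\subsection{Organization of the rest of the paper}
Section \ref{s2} collects notation and known facts. Section \ref{s3} develops the two stages and proves Theorem \ref{thm:indep}. Section \ref{s4} proves the sampling lemma and Theorem \ref{thm:single}, and Section \ref{s5} proves Theorem \ref{thm:long}. Section \ref{s6} discusses what remains open.

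\section{Preliminaries and Notations}\label{s2}
Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$. Throughout, $n$ is sufficiently large and $N=2^n$.

\subsection{Formulas and polynomials}
\begin{defn}
A \emph{formula} is a binary tree of AND and OR gates whose leaves are literals or constants. Its \emph{size} is the number of leaves that are literals. It is \emph{reduced} if it is a single constant or has no constant leaf.

In a \emph{weighted formula}, the leaves are arbitrary Boolean functions of the input, each with a nonnegative weight. Its weight is the sum over its leaves, with multiplicity. An ordinary formula is a weighted formula in which literals weigh $1$ and constants weigh $0$.
\end{defn}

Every formula can be reduced without increasing its size. Counting trees, gates and literals gives the following.

\begin{fact}\label{f:count}
There are at most $2(16v)^s$ reduced formulas of size at most $s$ on $v$ variables.
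\end{fact}

\begin{fact}[\cite{Lup60,Gas78}]\label{f:upper}
Every $g:\bits^n\to\bits$ has $\Sz(g)=O(2^n/\log n)$ and $\Dp(g)\le n-\log\log n+O(1)$.
\end{fact}

\begin{fact}[\cite{Rei11,BBCMW01}]\label{f:rei}
Every formula of size $q$ is within $1/4$, at every Boolean point, of a real polynomial of degree $O(\sqrt q)$.
\end{fact}

For a real polynomial $Q$ in variables ranging over $\bits$, we write $\|Q\|$ for the sum of the absolute values of its coefficients.

\subsection{Fourier analysis}
We refer to \cite{OD14} for background. For $Z\subseteq[k]$ and $\varphi:\bits^k\to\mathbb R$, let $\chi_Z(x)=(-1)^{\sum_{i\in Z}x_i}$ and $\hat\varphi(Z)=\E_x\varphi(x)\chi_Z(x)$.

\begin{fact}\label{f:hyper}
Let $B\ge1$ and $0\le\theta\le1$. If $\varphi:\bits^k\to[0,B]$ and $\E\varphi\le1$, then $\sum_Z\theta^{|Z|}\hat\varphi(Z)^2\le B^{2\theta}$.
\end{fact}
\begin{proof}
By the hypercontractive inequality, the sum is at most $(\E\varphi^{1+\theta})^{2/(1+\theta)}$. Moreover, $\E\varphi^{1+\theta}\le B^\theta$.
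\end{proof}

For a Boolean function $C$, let $\beta(C)=\min_b\Pr_x[C(x)=b]$, and let $\Inf(C)=\sum_i\Pr_x[C(x)\ne C(x\oplus e_i)]$ be its total influence. The next fact consists of the Poincar\'e inequality and a special case of Khrapchenko's bound \cite{Khr71}.

\begin{fact}\label{f:inf}
$\beta(C)\le\Inf(C)\le\sqrt{\Sz(C)}$.
\end{fact}

\subsection{Witnesses, frames and keys}
\begin{defn}
For $1\le d\le m$, a \emph{$d$-witness} is a function $\psi:\bits^m\to\mathbb R$ such that $\sum_y|\psi(y)|=1$ and $\sum_y\psi(y)\chi_J(y)=0$ whenever $|J|<d$.
\end{defn}

\begin{fact}[Linear programming duality; see \cite{She11}]\label{f:dual}
If $f$ is non-constant and $d=\adeg(f)$, then some $d$-witness $\psi$ satisfies $\sum_y\psi(y)f(y)>1/3$.
\end{fact}

\begin{defn}
Fix a witness $\psi$ and a positive integer $M$. For $G=(G_1,\dots,G_m)$ with $G_j:[M]\to\bits$, and for $H:([M]\times\bits)^m\to\mathbb R$, put
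\[
\Lambda_G(H)=\E_{u\in[M]^m}\ \sum_{y\in\bits^m}\psi(y)\,
H\bigl((u_1,G_1(u_1)\oplus y_1),\dots,(u_m,G_m(u_m)\oplus y_m)\bigr).
\]
For a single $G:[M]\to\bits$, we write $\Lambda_G$ for $\Lambda_{(G,\dots,G)}$. The functional $\Lambda_G$ is linear, and $|\Lambda_G(H)|\le\max|H|$.
\end{defn}

To apply this to an inner function $g$, call $x\in\bits^{n-1}$ \emph{split} if $g(x,0)\ne g(x,1)$. Put $M=N/8$. Suppose that $g$ has at least $M$ split strings, and let $x_1,\dots,x_M$ be the lexicographically first ones. The \emph{frame} of $g$ is this list, together with the values of $g$ outside the points $(x_u,b)$. The \emph{key} of $g$ is the function $G(u)=g(x_u,0)$ on $[M]$. The functions with a given frame correspond bijectively to the $2^M$ keys.

Once a frame is fixed, we identify $(u,b)\in[M]\times\bits$ with the row $(x_u,b)$. Then $g(u,G(u)\oplus y)=y$. Hence, if $g_1,\dots,g_m$ have keys $G=(G_1,\dots,G_m)$,
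\begin{equation}\label{eq:value}
\Lambda_G\bigl(f\diamond(g_1,\dots,g_m)\bigr)=\sum_y\psi(y)f(y).
\end{equation}

\begin{fact}\label{f:frame}
If a random $g$ has some property with probability greater than $2^{1-\sqrt N}$, then there is a frame for which at least a $2^{-\sqrt N}$ fraction of the keys have it. The same holds for $m$-tuples of functions, frames and keys, provided that $\log m\le\sqrt N$.
\end{fact}
\begin{proof}
By Hoeffding's inequality, a random function has no frame with probability at most $e^{-N/16}$. Since $me^{-N/16}\le2^{-\sqrt N}$, the claim follows by averaging over frames.
\end{proof}

\section{A Composition Theorem of a Function and Independent Functions}\label{s3}
The proof rests on two lemmas. The extraction lemma turns a formula for the composition into a much smaller formula on which $\Lambda_G$ is not too small. The density lemma says that one function cannot have this property for a dense set of keys.

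We prepare the extraction lemma with two statements about formulas. The first is a weighted version of a decomposition from \cite{IMZ12,Tal14}.

\begin{lem}[The decomposition lemma]\label{l:dec}
Let $F$ be a weighted formula of weight $W\ge\ell>0$ in which every leaf weighs at most $\ell$. Then $F=\Phi(C_1,\dots,C_q)$ with $q\le10W/\ell$. Here $\Phi$ is a formula whose leaves are $q$ distinct variables, and each $C_i$ is a formula of weight at most $\ell$ built from leaves of $F$ and constants.
\end{lem}
\begin{proof}
Call a node heavy if its subformula weighs more than $\ell$, and light otherwise. If the root is light, take $q=1$. Otherwise, let $k$ be the number of heavy nodes with two light children. Their subformulas are disjoint, so $k\le W/\ell$. We make their $2k$ children into pieces $C_i$.

Exactly $k-1$ nodes have two heavy children. The remaining heavy nodes have one light child each, and they form fewer than $2k$ paths. Cut each path greedily into segments whose light children weigh at most $\ell$ in total. Two consecutive segments weigh more than $\ell$ together, so there are at most $2k+2W/\ell\le4W/\ell$ segments.

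A segment computes a function $C(z)$ that is monotone in the value $z$ of the heavy node below it. Replace it by $C(0)\vee(z\wedge C(1))$, and make $C(0)$ and $C(1)$ into pieces. In total there are at most $2k+8W/\ell\le10W/\ell$ pieces.
\end{proof}

To lose only a constant in depth, we must control the coefficients in Fact \ref{f:rei}. For complete trees, such a bound can be read off from the spectral analysis of NAND trees by Ambainis, Childs, Reichardt, \v{S}palek and Zhang \cite{ACRSZ10}. We repeat their construction in the form that we need.

\begin{lem}[The approximation lemma]\label{l:tree}
Let $\Phi$ be a complete binary tree of AND and OR gates whose leaves are distinct variables $z_1,\dots,z_S$. There is a polynomial $Q$ with $\deg Q\le500\sqrt S$ and $\|Q\|\le2^{500\sqrt S}$ such that $|Q-\Phi|\le1/4$ on $\bits^S$.
\end{lem}
\begin{proof}
Rewrite $a\wedge b$ as $\mathrm{NAND}(\mathrm{NAND}(a,b))$ and $a\vee b$ as $\mathrm{NAND}(\mathrm{NAND}(a),\mathrm{NAND}(b))$. Give the leaf $z_i$ a pendant child, by an edge that is present exactly when $z_i=1$. Now every node has value $0$ if and only if all its children have value $1$. In particular, a childless node has value $0$.

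Let $s_v$ be the number of variables at or below $v$, with $s_v=1$ for pendant nodes. Let $\sigma_v$ be the maximum of $\sum_{v'} s_{v'}^{-1/2}$ over downward paths starting at $v$. Each power of two occurs as $s_{v'}$ at most three times on a path, so $\sigma_v\le3\sum_{i\ge0}2^{-i/2}<11$.

Give the edge from $v$ to a child $c$ the weight $h_{vc}=(s_c/s_v)^{1/4}$. Attach a new root $w$ above the output node $o$, with $h_{wo}^2=1/(44\sqrt S)$. Let $A_z$ be the symmetric weighted adjacency matrix. Its entries are nonnegative constants or variables $z_i$, and its eigenvalues lie in $[-3,3]$ for Boolean $z$.

We claim that for every node $v$ of value $0$, joined to a parent $p$, there is a vector $a_v$ supported on the subtree of $v$ with
\[
A_za_v=h_{pv}e_p,\qquad \|a_v\|_2^2\le\sigma_v\sqrt{s_v}.
\]
Indeed, every child $c$ of $v$ has value $1$, and so has a child $c'$ of value $0$. Inductively, put $a_v=e_v-\sum_c(h_{vc}/h_{cc'})a_{c'}$. The coordinates of $A_za_v$ at the children $c$ cancel, which gives the first property. Since $\sum_cs_c\le s_v$, we also have
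\[
\|a_v\|_2^2\le1+\sum_c\frac{s_c}{\sqrt{s_vs_{c'}}}\,\sigma_{c'}\sqrt{s_{c'}}\le\sigma_v\sqrt{s_v}.
\]

Let $t$ be the least odd integer with $t\ge132\sqrt S$. Let $T_t$ be the Chebyshev polynomial, and let $\omega(x)=(T_t(x)/(tx))^2$. This is a polynomial with $\omega(0)=1$. On $[-1,1]$ it satisfies $0\le\omega(x)\le1$ and $x^2\omega(x)\le t^{-2}$. Define
\[
Q(z)=e_w^{\top}\,\omega(A_z/3)\,e_w,
\]
so that $0\le Q(z)\le1$ for Boolean $z$.
\begin{itemize}
\item If $\Phi(z)=1$, then $o$ has a child $v$ of value $0$. The vector $e_w-(h_{wo}/h_{ov})a_v$ lies in the kernel of $A_z$, and its squared norm is at most $1+11h_{wo}^2\sqrt S=5/4$. So the projection of $e_w$ on the kernel has squared norm at least $4/5$, and $Q(z)\ge4/5$.
\item If $\Phi(z)=0$, then $e_w=(A_z/3)a$ for $a=3a_o/h_{wo}$, and $\|a\|_2\le66\sqrt S$. Hence $Q(z)\le\|a\|_2^2/t^2\le1/4$.
\end{itemize}
The polynomial $e_w^\top(A_z/3)^ie_w$ has degree at most $i$. Its coefficients are nonnegative, and their sum is its value at $z=(1,\dots,1)$, which is at most $1$. The absolute values of the coefficients of $T_t$ sum to at most $3^t$. Thus $\deg Q\le2t$ and $\|Q\|\le9^t$, and $t\le134\sqrt S$ finishes the proof.
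\end{proof}

\begin{lem}[The extraction lemma]\label{l:ext}
There is a constant $c_0>0$ such that the following holds for every integer $d\ge1$ and real $s\ge d$. Suppose that either
\begin{itemize}
\item[(a)] $F$ is a formula of depth at most $\log(c_0sd)$, or
\item[(b)] $F$ is a weighted formula of weight at most $c_0sd/\log(2d)$, and each leaf weighs at most $s/d$.
\end{itemize}
If $|\Lambda_G(F)|\ge1/3$, then there is a formula $H$ of weight at most $s$, built from leaves of $F$ and constants, such that $|\Lambda_G(H)|\ge2^{-d}/12$.
\end{lem}
\begin{proof}
If $F$ weighs at most $s$, take $H=F$. Otherwise, we will write $F=\Phi(C_1,\dots,C_q)$ and find a polynomial $Q$ with the following properties: $|Q-\Phi|\le1/4$, $\|Q\|\le2^d$, and every monomial of $Q$ becomes a conjunction of weight at most $s$ when the $C_i$ are substituted. This suffices, because then $|\Lambda_G(Q(C_1,\dots,C_q))|\ge1/3-1/4=1/12$, and by linearity one of the conjunctions is the required $H$.

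(a) Let $h$ be the depth of $F$. Since $s<2^h\le c_0sd$, we have $d>1/c_0\ge500$. Pad $F$ to a complete tree of depth $h$ by duplicating leaves, and cut it at depth $k=\min\{h,\lfloor2\log(d/500)\rfloor\}$. Lemma \ref{l:tree}, applied to the top part, gives $\deg Q\le d$ and $\|Q\|\le2^d$. Each conjunction has size at most $d2^{h-k}$. If $k=h$, this is $d\le s$. Otherwise $2^k\ge d^2/(2\cdot500^2)$, so the size is at most $2\cdot500^2c_0s$, which is at most $s$ for small $c_0$.

(b) Here $d/\log(2d)>1/c_0$, so $t=\lfloor d/(4\log 2d)\rfloor$ is at least $d/(8\log2d)$. Lemma \ref{l:dec} with $\ell=s/t$ gives $q\le80c_0t^2$. For small $c_0$ we have $q\le t^2$, and Fact \ref{f:rei} gives a multilinear $Q$ of degree at most $t$. Each conjunction then weighs at most $t\ell=s$. By M\"obius inversion, every coefficient of $Q$ has absolute value at most $\frac54 2^t$. Hence $\|Q\|\le\frac54 2^t(q+1)^t\le\frac54(2d)^{2t}\le2^d$.
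\end{proof}

\begin{lem}[The density lemma]\label{l:dense}
Let $\psi$ be a $d$-witness, let $M\ge2^{14}$ be any integer, and let $H:([M]\times\bits)^m\to[-1,1]$. Let $\varphi:(\bits^M)^m\to[0,2^p]$ satisfy $\E\varphi\le1$, where $0\le p\le2^{-14}dM$. Then, for uniform $G\in(\bits^M)^m$,
\[
\Bigl|\E_G\varphi(G)\Lambda_G(H)\Bigr|\le64^{-d}.
\]
\end{lem}
\begin{proof}
Put $\psi_J=\sum_y\psi(y)\chi_J(y)$. Then $|\psi_J|\le1$ and $2^m\psi=\sum_{|J|\ge d}\psi_J\chi_J$. For $u\in[M]^m$, let
\[
h_J(u)=\E_{b\in\bits^m}H\bigl((u_j,b_j)_{j\in[m]}\bigr)\chi_J(b),\qquad
Z(J,u)=\{(j,u_j):j\in J\}.
\]
Substituting $b_j=G_j(u_j)\oplus y_j$ in the definition of $\Lambda_G$ gives
\[
\E_G\varphi(G)\Lambda_G(H)=\E_u\sum_{|J|\ge d}\psi_J\,h_J(u)\,\hat\varphi(Z(J,u)).
\]
By Parseval's identity, $\sum_Jh_J(u)^2\le1$ for every $u$. A set $Z$ arises as $Z(J,u)$ for at most one $J$, and then with probability $M^{-|Z|}$ over $u$. By the Cauchy--Schwarz inequality, the square of the right side is therefore at most
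\[
\sum_{|Z|\ge d}M^{-|Z|}\hat\varphi(Z)^2
\le2^{-14d}\sum_Z\Bigl(\frac{2^{14}}M\Bigr)^{|Z|}\hat\varphi(Z)^2
\le2^{-14d}\,2^{2^{15}p/M}\le2^{-12d},
\]
where we used Fact \ref{f:hyper}.
\end{proof}

Theorem \ref{thm:indep} is an immediate consequence of the following explicit version.

\begin{thm}\label{t:indep}
Let $\log m\le\sqrt N$, let $f:\bits^m\to\bits$ be non-constant with $d=\adeg(f)$, and let $s=2^{-20}dN/\log(mn)$. With probability at least $1-2^{1-\sqrt N}$ over independent random $g_1,\dots,g_m$, the function $f\diamond(g_1,\dots,g_m)$ needs depth greater than $\log(c_0sd)$ and size greater than $c_0sd/\log(2d)$.
\end{thm}
\begin{proof}
Note that $s\ge d$. Take $\psi$ from Fact \ref{f:dual}, and suppose that the theorem fails. By Fact \ref{f:frame}, we can fix frames for which a $2^{-\sqrt N}$ fraction of the key tuples $G$ violate one of the two bounds. For each such $G$, equation \eqref{eq:value} and Lemma \ref{l:ext} give a reduced formula $H_G$ of size at most $s$ with $|\Lambda_G(H_G)|\ge2^{-d}/12$.

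By Fact \ref{f:count}, both $H_G$ and the sign of $\Lambda_G(H_G)$ are constant on a set $\cG$ of key tuples of density at least $2^{-p}$, where
\[
p=\sqrt N+2+s\log(16mn)\le2^{-17}dN=2^{-14}dM.
\]
Apply Lemma \ref{l:dense} with $\varphi$ equal to the indicator of $\cG$ divided by its density. We get $2^{-d}/12\le64^{-d}$, which is false for $d\ge1$.
\end{proof}

Andreev's function \cite{And87} receives a truth table as part of its input. We use the version $A_n(g,x^1,\dots,x^n)=g(\XOR_N(x^1),\dots,\XOR_N(x^n))$, where $g,x^1,\dots,x^n\in\bits^N$. A decision tree on the $n$ parities shows that $\Sz(A_n)=O(N^3)$.

\begin{cor}\label{cor:andreev}
If $\log m\le\sqrt N$ and $f:\bits^m\to\bits$ is non-constant, then
\[
\Sz(f\diamond A_n)=\Omega\bigl(\adeg(f)^2\,\Sz(A_n)/\log^4(mn)\bigr).
\]
\end{cor}
\begin{proof}
Let $L=\Sz(f\diamond A_n)$. Fix the $m$ tables so that $F=f\diamond(g_1,\dots,g_m)$ satisfies Theorem \ref{t:indep}. Keep each remaining variable with probability $\gamma=\ln(4mn)/N$, and fix it at random otherwise. With probability at least $3/4$, all $mn$ parities keep a variable, and then the restricted function needs size at least $\Sz(F)$. By Tal's shrinkage theorem \cite{Tal14}, its expected formula size is $O(\gamma^2L+\gamma\sqrt L)$. Hence $L=\Omega(\Sz(F)/\gamma^2)=\Omega(\adeg(f)^2N^3/\log^4(mn))$.
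\end{proof}

\section{A Composition Theorem of a Function and Most Functions}\label{s4}
With one inner function there are only $2^M$ keys, so we can no longer make $H_G$ constant by the pigeonhole principle. Instead we count the restrictions of $H_G$ one row at a time, as in Nechiporuk's method \cite{Nec66}. The other rows are not fixed, but each of them is confined to a small set. The sampling lemma turns these $m$ separate counts into one exponentially small bound. It builds on the principle of Nisan and Zuckerman \cite{NZ96} that random sampling nearly preserves the entropy rate of a source.

\begin{defn}
Let $R=2^{18}m$ and $j\in[m]$. A \emph{$j$-slab} is a set $\prod_{i\in[m]}(U_i\times\bits)$, where $U_j=[M]$ and every other $U_i$ is a subset of $[M]$ of size $R$.
\end{defn}

\begin{lem}[The sampling lemma]\label{l:sample}
Let $\psi$ be a $d$-witness on $m$ bits. Let $\cG\subseteq\bits^M$ have density at least $2^{-p_0}$, and let $H_G:([M]\times\bits)^m\to[-1,1]$ be given for each $G\in\cG$. Suppose that, for every $j\in[m]$ and every $j$-slab, the functions $H_G$ have at most $2^{p_j}$ distinct restrictions to the slab. Suppose also that
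\[
P:=\sum_{j=1}^m(p_0+p_j+mR)\le2^{-16}dM.
\]
Then $\bigl|\E_{G\in\cG}\Lambda_G(H_G)\bigr|\le2\cdot64^{-d}$.
\end{lem}
\begin{proof}
Since $m^2R\le P$ and $d\le m$, we have $2R\le M$. Draw $G$ uniformly from $\cG$. Independently for each row $j$, draw a uniformly random injection $a_j:[R]\to[M]$. Define the sampled keys $Y=(Y_1,\dots,Y_m)$ and the sampled table $K:([R]\times\bits)^m\to[-1,1]$ by
\[
Y_j(t)=G(a_j(t)),\qquad
K\bigl((t_j,b_j)_{j\in[m]}\bigr)=H_G\bigl((a_j(t_j),b_j)_{j\in[m]}\bigr).
\]
For fixed $t_1,\dots,t_m$, the points $a_j(t_j)$ are independent and uniform. Therefore
\[
\E\Lambda_G(H_G)=\E\Lambda_Y(K),
\]
where $\Lambda_Y$ is defined with $R$ in place of $M$. We show that $Y$ has high min-entropy given $K$, outside an event of small probability.

\medskip\noindent\emph{One row.}
Let $\rho_j$ be $2^R$ times the conditional probability of the actual value of $Y_j$, given the actual values of $K,Y_1,\dots,Y_{j-1}$. We claim that
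\begin{equation}\label{eq:row}
\E\rho_j\le2^{(2R/M)(p_0+p_j+mR)}.
\end{equation}
For a random variable $V$, write $\coll(Y_j\mid V)=\E_V\sum_y\Pr[Y_j=y\mid V]^2$. Then $\E\rho_j=2^R\coll(Y_j\mid K,Y_1,\dots,Y_{j-1})$. By convexity, conditioning on more information cannot decrease $\coll$.

The images of the $a_i$ with $i\ne j$ define a $j$-slab. Let $W$ consist of the restriction of $H_G$ to this slab and of all $Y_i$ with $i\ne j$. Together, $W$ and $a_1,\dots,a_m$ determine $K,Y_1,\dots,Y_{j-1}$. So it suffices to bound $2^R\coll(Y_j\mid W,a_1,\dots,a_m)$.

Fix all $a_i$ with $i\ne j$. Now $W$ is a function of $G$ alone, and it takes at most $2^{p_j+mR}$ values. Let $\alpha$ be the density of $\cG$. For each value $w$ of $W$, let $\alpha_w$ be the density in $\bits^M$ of $\{G\in\cG:W=w\}$, and let $\varphi_w$ be the indicator of this set divided by $\alpha_w$. The injection $a_j$ is independent of $G$, and its image contains a given set $Z$ with probability at most $(R/M)^{|Z|}$. By Parseval's identity and Fact \ref{f:hyper},
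\[
\E_{a_j}\,2^R\sum_y\Pr[Y_j=y\mid w,a_j]^2
=\E_{a_j}\sum_{Z\subseteq a_j([R])}\hat\varphi_w(Z)^2
\le\sum_Z\Bigl(\frac RM\Bigr)^{|Z|}\hat\varphi_w(Z)^2
\le\alpha_w^{-2R/M}.
\]
The value $w$ has probability $\alpha_w/\alpha$. Hence $\E[1/\alpha_W]\le2^{p_0+p_j+mR}$. Since $2R/M\le1$, Jensen's inequality gives \eqref{eq:row}.

\medskip\noindent\emph{All rows.}
Put $\rho(y,\kappa)=2^{mR}\Pr[Y=y\mid K=\kappa]$. By the chain rule, $\rho(Y,K)=\prod_j\rho_j$. H\"older's inequality and \eqref{eq:row} give
\[
\E\rho(Y,K)^{1/m}\le\prod_j(\E\rho_j)^{1/m}\le2^{2RP/(Mm)}.
\]
Let $p=2RP/M+6dm$. By Markov's inequality, $\Pr[\rho(Y,K)>2^p]\le64^{-d}$. This event therefore contributes at most $64^{-d}$ to $|\E\Lambda_Y(K)|$.

It remains to bound the contribution of the complementary event. Each of the two terms of $p$ is at most $2^{-15}dR$, so $p\le2^{-14}dR$. For a value $\kappa$ of $K$, let $\varphi(y)=\rho(y,\kappa)$ if $\rho(y,\kappa)\le2^p$, and let $\varphi(y)=0$ otherwise. Conditioned on $K=\kappa$, the contribution is $\E_y\varphi(y)\Lambda_y(\kappa)$ for uniform $y\in(\bits^R)^m$. By Lemma \ref{l:dense}, with $R$ in place of $M$, its absolute value is at most $64^{-d}$.
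\end{proof}

The next statement is the explicit form of Theorem \ref{thm:single} for one outer function.

\begin{thm}\label{t:single}
Let $m\le\sqrt{\log n}$, let $f:\bits^m\to\bits$ be non-constant with $d=\adeg(f)$, and let $s=2^{-40}dN/\log n$. With probability at least $1-2^{1-\sqrt N}$ over a random $g$, the function $f\diamond g$ needs depth greater than $\log(c_0sd)$ and size greater than $c_0sd/\log(2d)$.
\end{thm}
\begin{proof}
Suppose not, and take $\psi$ from Fact \ref{f:dual}. As in Theorem \ref{t:indep}, we obtain a frame and a $2^{-\sqrt N}$ fraction of the keys $G$, each with a reduced formula $H_G$ of size at most $s$ such that $|\Lambda_G(H_G)|\ge2^{-d}/12$.

The \emph{skeleton} of $H_G$ is what remains when the column index of every leaf is erased. It keeps the tree, the gates, the negations and the row of each leaf, so it is a reduced formula on $m$ variables. By Fact \ref{f:count}, the skeleton and the sign of $\Lambda_G(H_G)$ are constant on a set $\cG$ of density at least $2^{-p_0}$, where $p_0=\sqrt N+2+s\log(16m)$.

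Let $s_j$ be the number of leaves of this skeleton in row $j$. The restriction of $H_G$ to a given $j$-slab is determined by two pieces of data:
\begin{itemize}
\item the column index of each leaf in row $j$;
\item for each other leaf, its values at the $2R$ points that the slab allows in its row.
\end{itemize}
So we may take $p_j=s_j\log n+2Rs$. Using $\sum_js_j\le s$ and $m^2\le\log n$, we get
\begin{align*}
P&\le m(\sqrt N+2)+ms\log(16m)+s\log n+2^{19}m^2s+2^{18}m^3\\
&\le2^{20}s\log n+o(N)\ \le\ 2^{-19}dN\ =\ 2^{-16}dM.
\end{align*}
Lemma \ref{l:sample} now gives $2^{-d}/12\le2\cdot64^{-d}$, which is false for $d\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
There are at most $2^{n+1}$ functions $f$ on at most $\sqrt{\log n}$ bits. By a union bound, almost every $g$ satisfies Theorem \ref{t:single} for all of them. For such $g$,
\[
\Dp(f\diamond g)\ge2\log d+n-\log\log n-O(1),\qquad
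\Sz(f\diamond g)=\Omega\!\left(\frac{d^2}{\log 2d}\cdot\frac{2^n}{\log n}\right).
\]
Fact \ref{f:upper} turns these into the stated bounds. For parity, use $d=m$ and $\Dp(\XOR_m)\le2\lceil\log m\rceil$.
\end{proof}

\section{A Composition Theorem of Long Parities and Most Functions}\label{s5}
When $m$ is large, the skeleton alone can encode $g$, and we need another way to describe a formula on a slab. We cut the formula into small cells and fix all but about $m^{1/6}$ rows at random. Few cells then read two surviving rows. A cell that reads only one surviving row is nearly constant on average, so it is cheap to describe on a small sample of that row.

Theorem \ref{thm:long} follows from the next statement by a union bound over $m$.

\begin{thm}
There is a constant $c>0$ such that, for every $m\le N$, a random $g$ satisfies $\Sz(\XOR_m\diamond g)\ge c\,m^{7/6}N/\log^2(mn)$ with probability at least $1-2^{1-\sqrt N}$.
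\end{thm}
\begin{proof}
Let $r=\lfloor m^{1/6}\rfloor$. If $r<4$, the claim follows from $\Sz(\XOR_m\diamond g)\ge\Sz(g)$ and Fact \ref{f:count}. So assume $r\ge4$, and put
\[
\ell=r^4,\qquad \gamma=r/m,\qquad s=\delta rN/\log(rn),
\]
where $\delta>0$ is a small constant. Call $g$ \emph{bad} if $\Sz(\XOR_m\diamond g)\le c_0sm/(30\log2r)$. It suffices to show that $g$ is bad with probability at most $2^{1-\sqrt N}$. Suppose otherwise, and use Fact \ref{f:frame} to fix a frame for which a $2^{-\sqrt N}$ fraction of the keys are bad.

On any number $k$ of rows, we use the $k$-witness $\psi=2^{-k}\chi_{[k]}$. For this witness,
\begin{equation}\label{eq:corr}
\Lambda_G(H)=\E_{X\in([M]\times\bits)^k}H(X)\prod_{j=1}^k(-1)^{g(X_j)}.
\end{equation}
The first three steps below are carried out separately for each bad key $G$.

\medskip\noindent\emph{Step 1: fixing most rows.}
Take a smallest formula for $\XOR_m\diamond g$. Its size $L$ is at least $m\ge\ell$, since $g$ is non-constant. By Lemma \ref{l:dec}, write it as $\Phi(C_1,\dots,C_q)$ with $q\le10L/\ell$ \emph{cells} $C_i$ of size at most $\ell$. Choose a uniformly random set of $r$ rows to survive, and fix every other row to a uniformly random element of $\bits^n$.

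Let $a(C)$ be the number of leaves of the cell $C$ that lie in surviving rows. Call $C$ \emph{pure} if these leaves lie in exactly one row, and \emph{mixed} if they lie in at least two rows. All other cells become constants and get weight $0$. A mixed cell gets weight $r\,a(C)$. A pure cell gets weight $a(C)+r^2\beta(C)$, where $\beta(C)$ refers to the restricted cell as a function on $\bits^n$.

We bound the expected weight of a cell $C$ in three parts.
\begin{itemize}
\item We have $\E a(C)\le\gamma\ell$.
\item Two given rows both survive with probability at most $\gamma^2$. Summing over pairs of leaves in different rows gives $\E[a(C)\mathbf 1_{C\text{ mixed}}]\le\gamma^2\ell^2$.
\item Let $C^{(j)}$ be obtained from $C$ by fixing all rows except row $j$ at random. Conditioned on being pure in row $j$, the restricted cell is distributed as $C^{(j)}$. By Fact \ref{f:inf},
\[
\E[\beta(C)\mathbf 1_{C\text{ pure}}]\le\gamma\sum_j\E\Inf(C^{(j)})\le\gamma\sqrt\ell,
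\]
because the last sum is the total influence of the unrestricted cell.
\end{itemize}
Since $r^2\sqrt\ell=\ell$ and $r\gamma\ell\le1$, the expected weight of $C$ is at most $3\gamma\ell$. So some restriction gives a weighted formula $F$, whose leaves are the restricted cells, of weight at most $30\gamma L\le c_0sr/\log(2r)$. Every leaf weighs at most $r^5\le N^{5/6}\le s/r$.

The formula $F$ computes $\XOR_r\diamond g$ or its negation, so $|\Lambda_G(F)|=1/2$. Lemma \ref{l:ext}(b) gives a formula $H$ over the restricted cells, of weight at most $s$, with $|\Lambda_G(H)|\ge2^{-r}/12$. Counting the cells of $H$ with multiplicity, let $s_j$ and $\nu_j$ be the sums of $a(C)$ and of $\beta(C)$ over the pure cells in row $j$. Let $\mu$ be the sum of $a(C)$ over the mixed cells, and let $\nu=\sum_j\nu_j$. Then
\begin{equation}\label{eq:weight}
\sum_js_j+r\mu+r^2\nu\le s.
\end{equation}

\medskip\noindent\emph{Step 2: removing atypical points.}
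The \emph{default} of a pure cell is its more frequent value, with ties broken in favour of $0$. The cell is \emph{active} at $x$ if its value at $x$ is not the default. Call $x$ \emph{typical} for row $j$ if at most $2^{12}\nu_j$ pure cells of $H$ in row $j$ are active at $x$. By Markov's inequality, at most $2^{-12}N$ points are atypical for row $j$. This is at most a $2^{-10}$ fraction of the $N/4$ points of $[M]\times\bits$.

In \eqref{eq:corr}, the inputs with at least $r/2$ atypical rows have probability at most $2^r2^{-5r}\le2^{-r}/24$. Hence there is a set $J$ of fewer than $r/2$ rows such that the inputs whose set of atypical rows is exactly $J$ contribute at least $4^{-r}/24$ in absolute value. By averaging, we can fix the rows in $J$ without decreasing this absolute value.

Renumber the remaining rows as $1,\dots,k$, where $k>r/2$. Let $H_G$ be the function of these rows that equals $H$ when all of them are typical, and equals $0$ otherwise. Since $k\ge3$,
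\begin{equation}\label{eq:large}
|\Lambda_G(H_G)|\ge4^{-r}/24\ge16^{-k}/24>2\cdot64^{-k}.
\end{equation}

\medskip\noindent\emph{Step 3: describing $H_G$ on a slab.}
Let $R=2^{18}k$ and fix a $j$-slab. The following data determine the restriction of $H_G$ to it, by a rule that does not depend on $G$.
\begin{itemize}
\item For each of the at most $2kR$ points allowed in the other rows, one bit saying whether it is typical for its row.
\item The list of the pure cells of $H$ in row $j$, written as formulas. This determines which points are typical for row $j$, and it takes $O(1+s_j\log n)$ bits.
\item An ordinary formula that agrees with $H$ on those inputs of the slab whose rows are all typical. Its variables are the $kn$ input bits and the indicators $[X_i=x]$, for $i\ne j$ and $x$ allowed in row $i$.
\end{itemize}
We build the last formula from $H$. The pure cells in rows of $J$ are now constants. Write out in full the mixed cells and the pure cells in row $j$. Replace a pure cell in any other row $i$ by the OR of the indicators $[X_i=x]$ over the allowed typical points $x$ at which it is active, or by the negation of this OR if its default is $1$. By typicality, row $i$ contributes at most $2R\cdot2^{12}\nu_i$ indicator leaves. So the formula has size at most $s_j+\mu+2^{13}R\nu$.

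By Fact \ref{f:count}, all the data fit into fewer than $p_j$ bits, for an integer
\[
p_j=O\bigl(r^2+(s_j+\mu+r\nu)\log(rn)\bigr)
\]
that does not depend on the slab. By \eqref{eq:weight}, $\sum_jp_j=O(r^3+\delta rN)$.

\medskip\noindent\emph{Step 4: applying the sampling lemma.}
There are $2^{O(rn)}$ possibilities for $k$, the vector $(p_1,\dots,p_k)$ and the sign of $\Lambda_G(H_G)$. Since $r\le N^{1/6}$, they are all constant on a set $\cG$ of bad keys of density at least $2^{-p_0}$, where $p_0=O(\sqrt N)$. On this set the functions $H_G$ have at most $2^{p_j}$ restrictions to each $j$-slab. Moreover,
\[
P=O(r\sqrt N+r^3+\delta rN)\le2^{-16}kM
\]
if $\delta$ is small enough. Lemma \ref{l:sample}, with $k$ in place of both $m$ and $d$, now contradicts \eqref{eq:large}.
\end{proof}

\section{Conclusion and Discussion}\label{s6}
We have shown that depth is additive for parity composed with a random function when $m\le\sqrt{\log n}$, and nearly additive in a very wide range when the inner functions are independent. Conjecture \ref{conj:xor} remains open for arbitrary inner functions. For a single random function and large $m$, there is still a gap between the exponents $7/6$ and $2$. In our proof the loss comes from Step 1 of Section \ref{s5}. There, keeping a $\gamma$ fraction of the rows reduces the weight by a factor of $\gamma$, whereas the size of parity drops by a factor of $\gamma^2$.

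Since $\adeg(f)\le m$, our method credits the outer function with depth at most $2\log m$, and it gives no super-cubic lower bound for an explicit function. A natural next question is whether approximate degree can be replaced by quantum query complexity in Theorems \ref{thm:single} and \ref{thm:indep}. A harder one is to gain more than $2\log m$ from a random outer function, even when $n$ is arbitrarily large compared with $m$.

\begin{thebibliography}{BBCMW01}
\bibitem[ABKRT21]{ABKRT21} S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao and A.~Tal. Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem. STOC 2021.
\bibitem[ACRSZ10]{ACRSZ10} A.~Ambainis, A.~Childs, B.~Reichardt, R.~\v{S}palek and S.~Zhang. Any AND-OR formula of size $N$ can be evaluated in time $N^{1/2+o(1)}$ on a quantum computer. \emph{SIAM J. Comput.} 39, 2010.
\bibitem[And87]{And87} A.~E.~Andreev. On a method for obtaining more than quadratic effective lower bounds for the complexity of $\pi$-schemes. \emph{Moscow Univ. Math. Bull.} 42, 1987.
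\bibitem[arX26]{Cex26} A counterexample to a strong form of the KRW conjecture. Preprint, arXiv:2612.41222.
\bibitem[BBCMW01]{BBCMW01} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM} 48, 2001.
\bibitem[Bog18]{Bog18} A.~Bogdanov. Small bias requires large formulas. ICALP 2018.
\bibitem[BRW08]{BRW08} A.~Ben-Aroya, O.~Regev and R.~de Wolf. A hypercontractive inequality for matrix-valued functions with applications to quantum computing and LDCs. FOCS 2008.
\bibitem[CKM25]{CKM25} N.~Chukhin, A.~Kulikov and I.~Mihajlin. Toward better depth lower bounds: strong composition of XOR and a random function. STACS 2025. arXiv:2410.10189.
\bibitem[CKMS26]{CKMS26} N.~Chukhin, A.~Kulikov, I.~Mihajlin and A.~Smal. Solving one of many instances is almost as hard as solving one. arXiv:2611.36230.
\bibitem[DM18]{DM18} I.~Dinur and O.~Meir. Toward the KRW composition conjecture: cubic formula lower bounds via communication complexity. \emph{Comput. Complexity} 27, 2018.
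\bibitem[dRM+20]{dRMNPR20} S.~de Rezende, O.~Meir, J.~Nordstr\"om, T.~Pitassi and R.~Robere. KRW composition theorems via lifting. FOCS 2020.
\bibitem[EIRS01]{EIRS01} J.~Edmonds, R.~Impagliazzo, S.~Rudich and J.~Sgall. Communication complexity towards lower bounds on circuit depth. \emph{Comput. Complexity} 10, 2001.
\bibitem[FMT23]{FMT23} Y.~Filmus, O.~Meir and A.~Tal. Shrinkage under random projections, and cubic formula lower bounds for $\mathrm{AC}^0$. \emph{Theory of Computing} 19, 2023.
\bibitem[Gas78]{Gas78} S.~B.~Gashkov. On the depth of Boolean functions. \emph{Problemy Kibernetiki} 34, 1978.
\bibitem[GMWW17]{GMWW17} D.~Gavinsky, O.~Meir, O.~Weinstein and A.~Wigderson. Toward better formula lower bounds: the composition of a function and a universal relation. \emph{SIAM J. Comput.} 46, 2017.
\bibitem[H\aa s98]{Has98} J.~H{\aa}stad. The shrinkage exponent of De Morgan formulas is 2. \emph{SIAM J. Comput.} 27, 1998.
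\bibitem[IMZ12]{IMZ12} R.~Impagliazzo, R.~Meka and D.~Zuckerman. Pseudorandomness from shrinkage. FOCS 2012.
\bibitem[Khr71]{Khr71} V.~M.~Khrapchenko. A method of determining lower bounds for the complexity of $\Pi$-schemes. \emph{Math. Notes} 10, 1971.
\bibitem[KRW95]{KRW95} M.~Karchmer, R.~Raz and A.~Wigderson. Super-logarithmic depth lower bounds via the direct sum in communication complexity. \emph{Comput. Complexity} 5, 1995.
\bibitem[Lup60]{Lup60} O.~B.~Lupanov. On the complexity of realizing functions of the algebra of logic by formulas. \emph{Problemy Kibernetiki} 3, 1960.
\bibitem[Mei23]{Mei23} O.~Meir. Toward better depth lower bounds: a KRW-like theorem for strong composition. FOCS 2023.
\bibitem[Nec66]{Nec66} E.~I.~Nechiporuk. On a Boolean function. \emph{Soviet Math. Dokl.} 7, 1966.
\bibitem[NZ96]{NZ96} N.~Nisan and D.~Zuckerman. Randomness is linear in space. \emph{J. Comput. Syst. Sci.} 52, 1996.
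\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[Rei11]{Rei11} B.~Reichardt. Reflections for quantum query algorithms. SODA 2011.
\bibitem[She11]{She11} A.~Sherstov. The pattern matrix method. \emph{SIAM J. Comput.} 40, 2011.
\bibitem[Tal14]{Tal14} A.~Tal. Shrinkage of De Morgan formulae by spectral techniques. FOCS 2014.
\bibitem[Tal17]{Tal17} A.~Tal. Formula lower bounds via the quantum method. STOC 2017.
\end{thebibliography}

\end{document}
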